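\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\medbreak\noindent{\bf Proof~---}}{\hfill$\square$\medbreak}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{Global descent obstructions from a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double covers suffice to turn a cover of curves, or a finite embedding
problem, into a curve with the same descent behaviour. With a computation
of Hilbert symbols, this gives a short proof of a theorem of Couveignes
and Hallouin: some curve with field of moduli $\QQ$ descends to $\RR$ and
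to every $\QQ_p$, yet does not descend to $\QQ$.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this note is to show, using only textbook results, that the
descent of a curve to its field of moduli does not obey the Hasse
principle.

Curves that fail to descend for a local reason occur already in genus two,
where the obstruction was described by Mestre \cite{Mestre}. Obstructions
that vanish at every place were found by Couveignes and Ros \cite{CR} for
covers. Couveignes and Hallouin \cite{CH08,CH11} then obtained them for
curves. We give a new proof of their result.

\begin{theorem}\label{th:main}
Some smooth projective irreducible curve over $\Qb$ has field of moduli
$\QQ$, has a model over $\RR$ and over $\QQ_p$ for every prime $p$, and
has no model over $\QQ$.
\end{theorem}

We also reprove their general transfer theorem \cite[Th\'eor\`eme 5.1]{CH08}.

\begin{theorem}\label{th:transfer}
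Let $B$ be a curve over a field $K$ of characteristic zero. For every
cover $\varphi:C\to B\otimes_K\Kb$ with field of moduli $K$, there is a
$\Kb$-curve with field of moduli $K$ whose fields of definition are those
of $\varphi$.
\end{theorem}

\subsection{The Galois action on curves and covers}

Fields have characteristic zero, and $\Gamma_K=\Gal(\Kb/K)$ is the absolute
Galois group of $K$. Curves are smooth, projective and geometrically
irreducible. A cover is a non-constant morphism of curves.

An \emph{object} is either a $\Kb$-curve $C$, or a cover
$C\to B\otimes_K\Kb$ of a fixed $K$-curve $B$. The $\sigma\in\Gamma_K$
that preserve its isomorphism class form an open subgroup, whose fixed
field is the \emph{field of moduli}. A \emph{field of definition} is a
field $k$ with $K\subset k\subset\Kb$ over which the object has a model.

We describe an object by a pair of fields $R\subset F$. In both cases
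$F=\Kb(C)$. We take $R=K$ for a curve and $R=K(B)$ for a cover.

\subsection{Weil descent}

Let $F$ be the function field of a $\Kb$-curve, and let $R$ be any subfield
containing $K$. Restriction to the constants is a homomorphism
$\Aut(F/R)\to\Gamma_K$. A \emph{section over $k$} of $\Aut(F/R)$ is a
homomorphism $s:\Gamma_k\to\Aut(F/R)$ such that $s(\sigma)$ extends
$\sigma$ for all $\sigma$, and every element of $F$ has an open stabilizer
in $\Gamma_k$. If $F/R$ is Galois, the last condition says that $s$ is
continuous for the Krull topology.

Weil's criterion \cite{Weil} takes the following well-known form.

\begin{lemma}\label{lem:weil}
An object has field of moduli $K$ if and only if $\Aut(F/R)\to\Gamma_K$ is
onto. It is defined over $k$ if and only if $\Aut(F/R)$ has a section
over $k$.
\end{lemma}

\begin{proof}
Isomorphisms between the object and its conjugate by $\sigma$ correspond
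to elements of $\Aut(F/R)$ extending $\sigma$. This gives the first
assertion.

A model over $k$ gives a subfield $F_0\subset F$ containing $k$ and $R$,
with $F=F_0\otimes_k\Kb$. Then $\sigma\mapsto1\otimes\sigma$ is a section.
Conversely, the fixed field $F_0$ of a section contains $k$ and $R$, and
$F=F_0\otimes_k\Kb$ by Galois descent for vector spaces
\cite[Lemma 18.1]{KMRT}. For a non-constant $t\in F_0$, the degree
$[F_0:k(t)]=[F:\Kb(t)]$ is finite. So $F_0$ is the function field of a
model over $k$.
\end{proof}

\subsection{Strategy}

The proof in \cite{CH08} takes the cover of \cite{CR} as its input. It
removes the automorphisms of the base, builds an open surface and then a
projective one, draws a stable curve on the latter, and smooths this curve
while keeping track of its automorphisms.

In section \ref{sec:curves} we replace all these steps by a double cover
$z^2=\prod(u-c)$ of the curve $C$ itself. Its automorphism group, semilinear
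automorphisms included, is $\Aut(F/R)\times\mathbb{Z}/2\mathbb{Z}$, and the
second factor has no effect on the existence of sections. This proves
theorem \ref{th:transfer}. The tools are known. Madden and Valentini
\cite{MV} used Castelnuovo's inequality to make automorphisms descend along
a cover; see also \cite{Sti84,Bragg}. That argument, the choice of a general
fibre of a general function, and the idea of allowing an extra direct
factor all appear in \cite{CH08}.

In section \ref{sec:embedding} we deduce that every finite embedding
problem is the descent problem of a curve. This also follows from a theorem
of Bragg and Lieblich \cite{BL}, who realize every Deligne--Mumford gerbe as
a residual gerbe of the stack of curves. Their theorem is stronger: it
holds in any characteristic and prescribes the automorphism group exactly.
Its proof goes through complete intersections over gerbes and a much more
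involved construction of covers. We need neither.

In section \ref{sec:rationals} we write down an embedding problem over
$\QQ$ that is solvable at every place but not globally. This takes the
place of \cite{CR}. The computation adapts the argument of Serre and Tate on
norms in a biquadratic field whose local degrees are at most two
\cite[Exercise 5]{CF}. The plan of finding an arithmetic obstruction first
and realizing it afterwards was also followed by Molyakov \cite{Mol}, for
genus one covers of the line, by means of global duality.

Section \ref{sec:classical} records the classical facts that we use. No
result of \cite{CR,CH08,CH11,BL} enters the proofs.

\section{Curves}\label{sec:curves}

In this section $C$ is a $\Kb$-curve of genus $g$ and $F=\Kb(C)$. We fix a
subfield $R\subset F$ that contains $K$ and a non-constant function, and we
put $H=\Aut(F/R)$.

\begin{theorem}\label{th:curve}
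Assume that $H\to\Gamma_K$ is onto. There is a $\Kb$-curve $X$ with field
of moduli $K$ whose fields of definition are the fields over which $H$ has
a section.
\end{theorem}

By lemma \ref{lem:weil}, theorem \ref{th:transfer} is the case $R=K(B)$.

\subsection{The construction of $X$}\label{sec:construction}

Let $u\in R$ be non-constant. Let $S\subset K$ be a non-empty finite set of
even cardinality, containing no branch point of $u:C\to\PP^1$. We define
$X$ as the curve with function field $F(z)$, where
$$z^2=\prod_{c\in S}(u-c).$$
The right-hand side has simple zeros, and its poles have even order. So
$X\to C$ is a double cover whose branch locus is $\Delta=u^{-1}(S)$. By the
Hurwitz formula,
\begin{equation}\label{eq:genus}
g(X)=2g-1+\tfrac12|\Delta|\ \ge\ 2g-1+\tfrac12|S|.
\end{equation}
Since $z^2\in R$, each $\eta\in H$ extends to a unique automorphism
$\tilde\eta$ of $F(z)$ fixing $z$.

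We may assume that $g\ge2$. Indeed, enlarging $R$ to $F^H$ does not change
$H$, and makes the algebraic extension $F/R$ Galois. Then
$\eta\mapsto\tilde\eta$ identifies $H$ with $\Gal(F(z)/R(z))$, as profinite
groups over $\Gamma_K$. So we can replace $(F,R)$ by $(F(z),R(z))$, for any
$u$ and with $|S|=6$, and (\ref{eq:genus}) shows that the new genus is at
least $2$.

Now we choose $u$ and $S$. Let $A$ be the set of $\Kb$-automorphisms
$\alpha$ of $C$ such that $f\circ\alpha\ne f$ for some $f\in R$. It is
finite because $g\ge2$. As $K$ is infinite, the $K$-vector space $R$ is not
a finite union of proper subspaces. So there is a non-constant $u\in R$
with $u\circ\alpha\ne u$ for all $\alpha\in A$.

The set $u^{-1}(K)\subset C(\Kb)$ is infinite. It therefore contains a
point $P$ such that $u(P)$ is not a branch point of $u$, and
$u(\alpha(P))\ne u(P)$ for all $\alpha\in A$. We take for $S$ a set of
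$4g+6$ elements of $K$ that contains $u(P)$, and avoids the branch points of
$u$ and the values $u(\alpha(P))$ for $\alpha\in A$. Then $P\in\Delta$ and
$\alpha(P)\notin\Delta$. Hence
\begin{equation}\label{eq:choice}
g(X)\ge4g+2,\qquad\text{and}\qquad
\alpha(\Delta)\ne\Delta\quad\text{for all }\alpha\in A.
\end{equation}

\subsection{The automorphisms of $X$}

\begin{lemma}\label{lem:aut}
Every $\theta\in\Aut(F(z)/K)$ preserves $F$, and its restriction to $F$
lies in $H$.
\end{lemma}

\begin{proof}
Some $\eta\in H$ acts on $\Kb$ as $\theta$ does. Replacing $\theta$ by
$\tilde\eta^{-1}\theta$, we may assume that $\theta$ is $\Kb$-linear.

The subfields $F$ and $\theta(F)$ of $F(z)$ both have index $2$ and genus
$g$. If they were distinct they would generate $F(z)$, and Castelnuovo's
inequality (lemma \ref{lem:castelnuovo}) would give $g(X)\le4g+1$. This
contradicts (\ref{eq:choice}), so $\theta(F)=F$.

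Thus $\theta$ induces an automorphism $\alpha$ of $C$. As $\alpha$ lifts to
$X$, it preserves the branch locus $\Delta$. By (\ref{eq:choice}) we have
$\alpha\notin A$, which means that $\theta$ fixes $R$ pointwise.
\end{proof}

\subsection{Field of moduli and fields of definition of $X$}

We now have homomorphisms in both directions,
$$H\longrightarrow\Aut(F(z)/K),\quad\eta\mapsto\tilde\eta,
\qquad\text{and}\qquad
\Aut(F(z)/K)\longrightarrow H,\quad\theta\mapsto\theta|_F.$$
Both commute with the maps to $\Gamma_K$. Both preserve the condition on
open stabilizers, because $F(z)=F\oplus Fz$. So $\Aut(F(z)/K)$ maps onto
$\Gamma_K$, and it has a section over $k$ exactly when $H$ has one. By lemma
\ref{lem:weil}, this proves theorem \ref{th:curve}.

\section{Embedding problems}\label{sec:embedding}

In this section $\pi:E\to G$ is a surjective homomorphism of finite groups,
and $\rho:\Gamma_K\to G$ is a continuous homomorphism. A \emph{lift of
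$\rho$ over $k$} is a continuous homomorphism $\lambda:\Gamma_k\to E$ such
that $\pi\circ\lambda$ is the restriction of $\rho$. It need not be onto.

\begin{theorem}\label{th:embedding}
There is a $\Kb$-curve with field of moduli $K$ whose fields of definition
are the fields over which $\rho$ has a lift.
\end{theorem}

\begin{proof}
Embed $E$ in a symmetric group $\mathfrak S_n$ with $n\ge2$. Let $F$ be the
splitting field of $T^n-nT-t$ over $\Kb(t)$. It is Galois over $K(t)$, and
the actions on the roots and on $\Kb$ embed $\Gal(F/K(t))$ in
$\mathfrak S_n\times\Gamma_K$. The image maps onto $\Gamma_K$, and it
contains $\mathfrak S_n\times\{1\}$ by lemma \ref{lem:symmetric}. So
$\Gal(F/K(t))=\mathfrak S_n\times\Gamma_K$ as profinite groups. The subgroup
$$H=\{(e,\sigma)\in E\times\Gamma_K\ :\ \pi(e)=\rho(\sigma)\}$$
is closed, hence equal to $\Aut(F/R)$ with $R=F^H\supset K(t)$. It maps onto
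$\Gamma_K$ because $\pi$ is onto. Its sections over $k$ are the maps
$\sigma\mapsto(\lambda(\sigma),\sigma)$, where $\lambda$ is a lift of $\rho$
over $k$. We conclude by theorem \ref{th:curve}.
\end{proof}

\section{An obstruction over $\QQ$}\label{sec:rationals}

In this section $K=\QQ$, and we prove theorem \ref{th:main}. The letter $p$
denotes a prime or $\infty$, with $\QQ_\infty=\RR$. We write $\chi_a$ for
the quadratic character attached to $\sqrt a$, with values in $\FF_2$, and
$(a,b)_p$ for the Hilbert symbol (see section \ref{sec:symbols}).

\subsection{The construction of the group}

Define a bilinear map $\beta:\FF_2^5\times\FF_2^5\to\FF_2^2$ by
$$\beta(v,v')=\bigl(v_1v'_4,\ \ v_2(v'_3+v'_4)+v_1v'_5\bigr).$$
Let $E$ be the set $\FF_2^5\times\FF_2^2$ with the group law
$$(v,w)(v',w')=\bigl(v+v',\ w+w'+\beta(v,v')\bigr).$$
We put
$$G=\FF_2^3,\qquad\pi(v,w)=(v_1,v_2,v_3),\qquad
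\rho=(\chi_{17},\chi_{-1},\chi_3).$$

Let $L$ be $\QQ$ or $\QQ_p$. A lift of $\rho$ over $L$ is a pair $(\chi,w)$,
where $\chi=(\chi_{17},\chi_{-1},\chi_3,\chi_x,\chi_y)$ for some
$x,y\in L^*$, and $w:\Gamma_L\to\FF_2^2$ is a continuous map such that
$$w(\sigma\tau)=w(\sigma)+w(\tau)+\beta(\chi(\sigma),\chi(\tau)).$$
For given $x$ and $y$, such a $w$ exists exactly when the last term is a
coboundary, that is, when
$$\chi_{17}\cup\chi_x=0\qquad\text{and}\qquad
\chi_{-1}\cup\chi_{3x}=\chi_{17}\cup\chi_y
\qquad\text{in }H^2(\Gamma_L,\FF_2).$$
For $L=\QQ_p$ these conditions read
\begin{equation}\label{eq:symbols}
(17,x)_p=1\qquad\text{and}\qquad(-1,3x)_p=(17,y)_p.
\end{equation}

\subsection{Local and global solutions}

\begin{lemma}\label{lem:symbols}
For each $p$, the system $(\ref{eq:symbols})$ has a solution. No pair
$x,y\in\QQ^*$ solves it for all $p$ at once.
\end{lemma}

\begin{proof}
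We have $(-1,3)_p=-1$ exactly for $p=2$ and $p=3$. The number $17$ is a
square in $\RR$ and in $\QQ_2$. It is not a square in $\QQ_3$, and
$(17,3)_3=-1$. So we obtain a solution by taking $x=3$, $y=1$ for $p=2$;
$x=1$, $y=3$ for $p=3$; and $x=y=1$ for every other $p$.

Suppose that $x,y\in\QQ^*$ satisfy (\ref{eq:symbols}) for all $p$. We
compute $(-1,x)_p$.
\begin{itemize}
\item If $17$ is a square in $\QQ_p$, the second equation gives
$(-1,x)_p=(-1,3)_p$. This case includes $p=2$ and excludes $p=3$. So the
value is $-1$ for $p=2$, and $1$ otherwise.
\item If $17$ is not a square in $\QQ_p$, then $p$ is an odd prime. Either
$-1$ is a square in $\QQ_p$, as it is for $p=17$, and then $(-1,x)_p=1$. Or
$-1$ and $17$ are both non-square units. Then their quotient is a square,
and $(-1,x)_p=(17,x)_p=1$ by the first equation.
\end{itemize}
Hence $\prod_p(-1,x)_p=-1$, which contradicts the product formula.
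\end{proof}

\subsection{Fields of definition of the curve}

Let $X$ be the curve that theorem \ref{th:embedding} attaches to $\pi$ and
$\rho$. Its field of moduli is $\QQ$. A lift of $\rho$ over $\QQ$ would give
$x,y\in\QQ^*$ satisfying (\ref{eq:symbols}) for all $p$. So, by lemma
\ref{lem:symbols}, the curve $X$ has no model over $\QQ$.

Now fix $p$ and any embedding $\Qb\subset\Qb_p$, and put $k=\Qb\cap\QQ_p$.
Since $\Qb_p=\Qb\cdot\QQ_p$ (Krasner's lemma, for finite $p$), restriction
is an isomorphism $\Gamma_{\QQ_p}\to\Gamma_k$. By lemma \ref{lem:symbols},
$\rho$ has a lift over $\QQ_p$, hence over $k$. So $X$ has a model over the
subfield $k$ of $\QQ_p$. This proves theorem \ref{th:main}.

\begin{remark}
The function $u$ of section \ref{sec:construction} satisfies
$\Aut(F/K(u))=H$. Indeed, after composition with an element of $H$, an
element of the first group is $\Kb$-linear, and no element of $A$ fixes $u$.
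So the cover $u:C\to\PP^1$ has the same field of moduli and fields of
definition as $X$. We thus recover the global obstruction for covers of the
line of \cite[Corollaire 2]{CR}.
\end{remark}

\section{Some classical facts}\label{sec:classical}

\subsection{On function fields}

The first statement is Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti09}.

\begin{lemma}\label{lem:castelnuovo}
Suppose that a function field of one variable over $\Kb$ is the compositum
of two subfields containing $\Kb$, of finite indices $d_1,d_2$ and of genera
$g_1,g_2$. Then its genus is at most $d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.
\end{lemma}

The second goes back to Hilbert; see \cite[\S4.4]{SerreTopics}.

\begin{lemma}\label{lem:symmetric}
For $n\ge2$, the Galois group of $T^n-nT-t$ over $\Kb(t)$ is
$\mathfrak S_n$.
\end{lemma}

\begin{proof}
The polynomial is irreducible, so the group is transitive. The critical
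points of $T^n-nT$ are the roots $\zeta$ of $\zeta^{n-1}=1$. They are simple,
and the critical values $(1-n)\zeta$ are distinct. So each non-trivial
inertia group over the affine line is generated by a transposition. These
inertia groups generate the Galois group, because the affine line is simply
connected in characteristic zero. Finally, a transitive subgroup of
$\mathfrak S_n$ generated by transpositions is the whole of $\mathfrak S_n$.
\end{proof}

\subsection{On Hilbert symbols}\label{sec:symbols}

For a field $L$ and $a\in L^*$, the character $\chi_a:\Gamma_L\to\FF_2$ is
defined by $\sigma(\sqrt a)=(-1)^{\chi_a(\sigma)}\sqrt a$. One has
$\chi_{ab}=\chi_a+\chi_b$, and every continuous homomorphism
$\Gamma_L\to\FF_2$ is some $\chi_a$. The cup product $\chi_a\cup\chi_b$ is
the class of the cocycle $(\sigma,\tau)\mapsto\chi_a(\sigma)\chi_b(\tau)$.

For $p\le\infty$, the group $H^2(\Gamma_{\QQ_p},\FF_2)$ has order two, and
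its isomorphism with $\{\pm1\}$ sends $\chi_a\cup\chi_b$ to the Hilbert
symbol $(a,b)_p$ \cite[Chapter XIV]{SerreLocal}. For $a,b\in\QQ^*$, almost
all the $(a,b)_p$ equal $1$, and $\prod_{p\le\infty}(a,b)_p=1$. This product
formula, and the formulas giving the values used in lemma
\ref{lem:symbols}, are in \cite[Chapter III]{SerreCourse}.

\end{document}
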